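\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniform strong asymptotics for the Pollaczek and continuous dual Hahn multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the strong asymptotics of the Pollaczek multiple orthogonal polynomials in the whole complex plane, uniformly over all multi-indices. Aptekarev, L\'opez Lagomasino and Mart\'inez-Finkelshtein found it for diagonal multi-indices, away from the endpoints. Our result holds for the multiple continuous dual Hahn polynomials with up to five weights, and we show that it fails for six or more. For two weights we also find the limits of the reproducing kernel in the bulk and at both edges.
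\end{abstract}

\section{Introduction}

Let $w_1,\dots,w_p$ be weights on $\R_+$ with finite moments, let $\vec n\in\Z_+^p\setminus\{\vec0\}$, and put $N=n_1+\dots+n_p$. The \emph{multiple orthogonal polynomial} (MOP) of type II is the monic polynomial $P_{\vec n}$ of degree $N$ such that
\begin{equation}\label{orth}
\int_0^\infty P_{\vec n}(x)x^kw_j(x)\,dx=0,\qquad 0\le k<n_j,\quad 1\le j\le p.
\end{equation}
The index $\vec n$ is \emph{normal} if this polynomial exists and is unique. In that case the polynomials of degree less than $N$ and the span of the functions $x^kw_j$ in \eqref{orth} have biorthogonal bases $(q_i)$ and $(\tilde q_i)$, which define the reproducing kernel
\[
K_{\vec n}(x,y)=\sum_{i=1}^Nq_i(x)\tilde q_i(y).
\]
When $\det[K_{\vec n}(x_i,x_j)]_{i,j=1}^N/N!$ is non-negative, it is the density of a \emph{MOP ensemble} \cite{Kuij}.

We consider the continuous dual Hahn weights
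\begin{equation}\label{weights}
w_j(x)=\frac1{2\sqrt x}\left|\frac{\Gamma(a_j+i\sqrt x)\,\Gamma(b+i\sqrt x)\,\Gamma(c+i\sqrt x)}{\Gamma(2i\sqrt x)}\right|^2,
\end{equation}
where $a_j>0$, $b\ge0$, $c>0$, and $a_i-a_j\notin\Z$ for $i\ne j$. Put $\beta=b+c$. The corresponding MOPs were introduced by Beckermann, Coussement and Van Assche \cite{BCV}. For
\begin{equation}\label{pollaczek}
p=2,\qquad a_1=1,\quad a_2=\tfrac12,\quad b=0,\quad c=\tfrac12,
\end{equation}
the weights are multiples of $1/\sinh(\pi\sqrt x)$ and $1/(\sqrt x\cosh(\pi\sqrt x))$. Up to a dilation, this is the Pollaczek system, a Nikishin system whose second generating measure is discrete.

Sorokin \cite{Sor} found the weak asymptotics for the Pollaczek system; see \cite{ALM2} for more general Nikishin systems of this kind. Aptekarev, L\'opez Lagomasino and Mart\'inez-Finkelshtein \cite{ALM} derived the strong asymptotics and the sine kernel limit by the Riemann--Hilbert method. Their theorems concern $\vec n=(n,n)$ and exclude the endpoints of the limiting interval of zeros. We know of no other strong asymptotics for \eqref{weights} with $p\ge2$. Among related results, Kalmykov, Lysov and Shukla \cite{KLS} treat two Jacobi--Pi\~neiro weights, and Yattselev \cite{Yat} obtains uniformity in the multi-index for Angelesco systems of two measures.

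Here $\vec n$ is arbitrary: its components may grow at different rates, stay bounded or vanish. Set
\[
Q_{\vec n}(z)=N^{-2N}P_{\vec n}(N^2z),\qquad \theta_j=n_j/N,\qquad\theta_*=\max_j\theta_j,
\]
\[
Z(u)=u^2\Big(\prod_{j=1}^p\frac u{u-\theta_j}-1\Big).
\]
At infinity $Z(u)=u+\OO(1)$, and the Laurent coefficients are positive. So $Z''>0$ on $(\theta_*,\infty)$, and $Z$ has there a unique minimum $x_*=Z(u_*)$. For $p\le5$, Proposition~\ref{prop:U} below shows that the inverse $U(z)=z+\OO(1)$ of $Z$ is holomorphic in $\C\setminus[0,x_*]$. With $\xi^2=-z$, define
\begin{align*}
g(z)&=\log U+\sum_j\theta_j\log\Big(1-\frac{\theta_j}U\Big)+\xi\log\frac{U-\xi}{U+\xi}-2,\\
H(z)&=U'(z)^{1/2}\Big(\frac Uz\Big)^{\beta-1}\prod_j\Big(1-\frac{\theta_j}U\Big)^{a_j-1/2},
\end{align*}
with the branches fixed by $g(z)=\log z+\OO(1/z)$ and $H(\infty)=1$. Then $g(z)=\int\log(z-t)\,d\lambda(t)$ for a probability measure $\lambda$ on $[0,x_*]$. The subscripts $\pm$ denote analytic continuation across $(0,x_*)$ from above and from below. Near $x_*$ we shall see that
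\begin{equation}\label{softdef}
g=\kappa-\tfrac23f^{3/2},\qquad f^{1/4}H=H_0+f^{1/2}H_1,
\end{equation}
with holomorphic $\kappa,f,H_0,H_1$, where $f(x_*)=0$ and $f'(x_*)>0$.

At the origin we need the functions
\[
G(\sigma)=\frac{\Gamma(2\sigma)}{\Gamma(b+\sigma)\Gamma(c+\sigma)},\qquad
\Pi(\sigma)=\prod_j(a_j+\sigma)_{n_j},
\]
and the ratio of $G\Pi$ to its Stirling approximation,
\[
D(\sigma)=\frac{\Gamma^*_0(2\sigma)}{\Gamma^*_b(\sigma)\Gamma^*_c(\sigma)}\prod_j\frac{\Gamma^*_{a_j}(n_j+\sigma)}{\Gamma^*_{a_j}(\sigma)},\qquad
\Gamma^*_\alpha(y)=\frac{\Gamma(y+\alpha)}{\sqrt{2\pi}\,y^{y+\alpha-1/2}e^{-y}}.
\]
For small $|\xi|$, the function $\mathcal A(\xi)=D(N\xi)e^{Ng(-\xi^2)}H(-\xi^2)$ continues analytically from $\Re\xi>0$ to $|\arg\xi|\le3\pi/4$.

\begin{theorem}\label{thm:main}
Let $p\le5$. There are $\delta,M>0$ such that the following formulas hold as $N\to\infty$, uniformly in the variable and over all $\vec n\in\Z_+^p$ with $|\vec n|=N$.
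\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ and $\dist(z,[0,x_*])\ge\varepsilon$,
\[
Q_{\vec n}(z)=e^{Ng(z)}H(z)\Big(1+\OO\Big(\frac1{N(1+|z|)}\Big)\Big).
\]
\item[(ii)] For every $\varepsilon>0$ there is $\varepsilon'>0$ such that for $\varepsilon\le\Re z\le x_*-\varepsilon$ and $|\Im z|\le\varepsilon'$,
\[
Q_{\vec n}(z)=\sum_\pm e^{Ng_\pm(z)}H_\pm(z)\big(1+\OO(1/N)\big).
\]
\item[(iii)] For $|z-x_*|\le\delta$,
\begin{multline*}
Q_{\vec n}(z)=2\sqrt\pi\,e^{N\kappa}\Big[N^{1/6}\big(H_0+\OO(1/N)\big)\Ai(N^{2/3}f)\\
-N^{-1/6}\big(H_1+\OO(1/N)\big)\Ai'(N^{2/3}f)\Big].
\end{multline*}
\item[(iv)] For $\Re\xi\ge0$ and $M/N\le|\xi|\le\delta$,
\[
Q_{\vec n}(-\xi^2)=\mathcal A(\xi)\big(1+\OO(1/N)\big)+\mathcal A(-\xi)\big(1+\OO(1/N)\big),
\]
where the second term is omitted if $|\arg\xi|<\pi/4$.
\item[(v)] For $\Re\sigma\ge0$ and $|\sigma|\le M$,
\[
\frac{(-1)^NP_{\vec n}(-\sigma^2)}{\Gamma(N+\beta)\Pi(\sigma)}=G(\sigma)+G(-\sigma)\frac{\Pi(-\sigma)}{\Pi(\sigma)}+\OO\Big(\frac1{N(|\sigma|+1/\log N)}\Big).
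\]
Here the principal parts of the main term at the points $\sigma=\frac12,1,\frac32,\dots$ not exceeding $M+1$ are discarded. The residues at these simple poles are $\OO(1/N)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The five regions cover the $z$-plane. For \eqref{pollaczek} and $n_1=n_2$, put $\zeta=1-1/(2U)$. Then
\[
4z=\frac{1+\zeta}{\zeta^2(1-\zeta)},\qquad H=\frac\zeta{\sqrt2}\Big(\frac{1+\zeta}{\zeta^2+\zeta-1}\Big)^{1/2},
\]
so (i) and (ii) contain \cite[Theorem 1]{ALM}, where the variable is $4z$.
\end{remark}

Neither the rate in (i) nor the bound on $p$ can be improved.

\begin{theorem}\label{thm:sharp}
For \eqref{pollaczek} and $n_1=n_2$, the symbol $\OO$ in (i) cannot be replaced by $o$. For every $p\ge6$, statement (v) is false for $a_j=(j-\frac34)/p$, $b=1$, $c=\frac12$. If $p\ge7$, then (i) is also false for these parameters, and infinitely many $P_{\vec n}$ have a negative zero.
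\end{theorem}

For the kernel, extend $\kappa$ to $(0,x_*)$ by $\kappa=\Re g_+$ and put
\[
\mathcal K(x,y)=N^2e^{N(\kappa(y)-\kappa(x))}K_{\vec n}(N^2x,N^2y).
\]
The exponential factor does not affect correlation functions. Let
\[
\Lambda=\Pi'(0)/\Pi(0)=\sum_j\log(1+n_j)+\OO(1).
\]

\begin{theorem}\label{thm:kernel}
Let $p\le2$. The following hold as $N\to\infty$, uniformly in $\vec n$ and for bounded real $X,Y$.
\begin{enumerate}
\item[(i)] For $\varepsilon\le x_0\le x_*-\varepsilon$ and $d=N\lambda'(x_0)$,
\[
\frac1d\,\mathcal K\Big(x_0+\frac Xd,x_0+\frac Yd\Big)=\frac{\sin\pi(X-Y)}{\pi(X-Y)}+\OO(N^{-1/2}).
\]
\item[(ii)] For $d=N^{2/3}f'(x_*)$,
\[
\frac1d\,\mathcal K\Big(x_*+\frac Xd,x_*+\frac Yd\Big)\to\frac{\Ai(X)\Ai'(Y)-\Ai'(X)\Ai(Y)}{X-Y}.
\]
\item[(iii)] Let $\iota=0$ if $b=0$, and $\iota=1$ if $b>0$. For $X,Y>0$,
\[
\frac{2Y}{\Lambda^2}K_{\vec n}\Big(\frac{X^2}{\Lambda^2},\frac{Y^2}{\Lambda^2}\Big)=\frac{Y^\iota}{\pi X^\iota}\Big[\frac{\sin(X-Y)}{X-Y}+(-1)^\iota\frac{\sin(X+Y)}{X+Y}\Big]+\OO\Big(\frac1\Lambda\Big).
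\]
\end{enumerate}
\end{theorem}

\begin{remark}
For the Pollaczek ensemble, (iii) is the Bessel kernel of order $-1/2$, on the scale $z\asymp(N\log N)^{-2}$. This differs from what the parametrix of order $0$ in \cite[Section 4]{ALM} suggests. Our proofs do not use \cite{ALM}. We do not treat the kernel for $p\ge3$, and we do not decide whether (i)--(iii) of Theorem~\ref{thm:main} survive for $p=6$.
\end{remark}

The proofs rest on a Mellin--Barnes integral for $P_{\vec n}$. When $p$ is large, its saddle point winds around a branch point of the phase, so we construct the contour on a suitable piece of a Riemann surface. Near the origin we sum residues instead. Throughout, $C$ denotes constants independent of $\vec n$ and of the variables.

\section{Mellin--Barnes characterization}

Write $\Gamma(\alpha\pm\sigma)=\Gamma(\alpha+\sigma)\Gamma(\alpha-\sigma)$ and $a=\min(1,a_1,\dots,a_p)$. We call the $N$ distinct numbers $a_j+k$, $0\le k<n_j$, the \emph{nodes}. The monic polynomial vanishing at them is $R(v)=(-1)^N\Pi(-v)$. For $s,v>0$ put
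\[
\Psi_s(v)=\frac{\Gamma(v\pm is)}{\Gamma(v+b)\Gamma(v+c)},\qquad
\omega(s)=\frac1{4\pi\Gamma(\beta)\,s\,G(is)G(-is)},
\]
\[
W_v(s^2)=\Psi_s(v)\omega(s),\qquad \cT P(v)=\int_0^\infty P(x)W_v(x)\,dx.
\]
Transforms of this kind, in a parameter of the weight, go back to Iserles and N\o rsett \cite{IN}. For contour integrals representing other MOPs see \cite{BDFMW,KZ}.

\begin{proposition}\label{prop:MB}
The map $\cT$ is a degree preserving bijection of the space of polynomials. If none of $b\pm\sigma$, $c\pm\sigma$ is a non-positive integer, then
\begin{equation}\label{MB}
\cT^{-1}q(-\sigma^2)=\frac{\Gamma(\beta)}{\Gamma(b\pm\sigma)\Gamma(c\pm\sigma)}\,\frac1{2\pi i}\int_Lq(v)\Gamma(v+b)\Gamma(v+c)\Gamma(-v\pm\sigma)\,dv,
\end{equation}
where $L$ goes from $-i\infty$ to $i\infty$ with the poles $-b-k$, $-c-k$ on its left and the poles $\pm\sigma+k$ on its right, $k\in\Z_+$. Every index is normal, and
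\[
P_{\vec n}=(\beta)_N\,\cT^{-1}R,\qquad K_{\vec n}(x,t^2)=\omega(t)\,\cT^{-1}\ell(x),
\]
where $\ell$ is the polynomial of degree less than $N$ that interpolates $\Psi_t$ at the nodes.
\end{proposition}

\begin{proof}
The continuous dual Hahn integral \cite[(9.3.2)]{KoLS} states that for $v,b,c>0$
\[
\frac1{2\pi}\int_0^\infty\frac{\Gamma(v\pm is)\Gamma(b\pm is)\Gamma(c\pm is)}{\Gamma(\pm2is)}\,ds=\Gamma(v+b)\Gamma(v+c)\Gamma(b+c).
\]
It extends to $b=0$ by dominated convergence. Let $\phi_k(x)=\prod_{l=0}^{k-1}(x+(b+l)^2)$. Replacing $b$ by $b+k$ gives
\begin{equation}\label{basis}
\cT\phi_k(v)=(\beta)_k(v+b)_k,
\end{equation}
which proves the first claim. Barnes' first lemma \cite[Theorem 2.4.2]{AAR},
\[
\frac1{2\pi i}\int_L\Gamma(v+b+k)\Gamma(v+c)\Gamma(-v\pm\sigma)\,dv=\frac{\Gamma(b+k\pm\sigma)\Gamma(c\pm\sigma)}{\Gamma(\beta+k)},
\]
is \eqref{MB} for $q=(v+b)_k$, and the general case follows by linearity.

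The quotient $W_{a_j+k}/w_j$ is a polynomial of exact degree $k$. So \eqref{orth} says that $\cT P_{\vec n}$ vanishes at the nodes, and this determines $P_{\vec n}$. Likewise, the images under $\cT^{-1}$ of the Lagrange basis polynomials for the nodes $\alpha$ are biorthogonal to the $W_\alpha$. This gives the kernel.
\end{proof}

\section{Saddle points and the limiting measure}\label{sec:saddle}

In this section $p\le5$, and $\vec\theta$ is any vector with $\theta_j\ge0$ and $\sum\theta_j=1$. The phase of our integral will be
\[
S(u,z)=(p+2)u\log u-\sum_j(u-\theta_j)\log(u-\theta_j)-\sum_\pm(u\pm i\sqrt z)\log(u\pm i\sqrt z)-2.
\]
Primes on $S$ denote derivatives in $u$. We have
\begin{equation}\label{Sprime}
e^{S'}=\frac{u^2+Z(u)}{u^2+z},\qquad \partial_zS'=-\frac1{u^2+z}.
\end{equation}
In particular, at a critical point $Z(u)=z$ and $S''=Z'(u)/(u^2+z)$.

Fix $z=x\in(0,x_*]$ and take disjoint copies of the sectors
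\[
\Omega_0:\ 0<\arg u<\tfrac\pi2,\qquad\Omega_1:\ \tfrac\pi2<\arg u<\pi,\qquad\Omega_2:\ \tfrac\pi3<\arg u<\tfrac\pi2.
\]
Glue $\Omega_1$ to $\Omega_0$ along the \emph{lower seam} $(0,i\sqrt x)$, and to $\Omega_2$ along the \emph{upper seam} $(i\sqrt x,i\infty)$. We get a simply connected surface $\cS$. Its boundary consists of the real line and of the three arcs
\[
B_0=[i\sqrt x,i\infty)\subset\partial\Omega_0,\qquad B_1=[0,i\sqrt x]\subset\partial\Omega_2,\qquad B_2=e^{\pi i/3}\R_+\subset\partial\Omega_2.
\]
Continue $S$ to $\cS$ from its principal branch in $\Omega_0$. Then $\arg(u-i\sqrt x)$ ranges over $(-5\pi/2,\pi/2)$, and the other logarithms remain principal. The function $S$ is continuous on the bordered surface $\overline\cS$. Put
\[
h=\Re S,\qquad A(y)=\sum_j\arctan(\theta_j/y)\in(0,p\pi/2).
\]
The number five enters through the following computation, valid for all $r>0$:
\begin{equation}\label{five}
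c_0:=\int_0^{2r}\frac{r-t/2}{r^2-rt+t^2}\,dt=\frac{\sqrt3\,\pi-\log3}4,\qquad 5c_0<\sqrt3\,\pi.
\end{equation}
The inequality holds because $\sqrt3\pi<5.45$ and $5\log3>5.49$. The integrand is positive for $t<2r$ and negative for $t>2r$.

\begin{lemma}\label{lem:bdry}
\begin{enumerate}
\item[(a)] On $B_0$, the lower seam, the upper seam and $B_1$ we have $\frac d{dy}h(iy)=-\Im S'(iy)=A(y)-k\pi$, with $k=0,1,2,3$ respectively. This is positive on $B_0$ and negative on $B_1$.
\item[(b)] On $(-\infty,0)$, $\Im S'=2\pi$. On $(0,\theta_*)$, and in $\Omega_0$ near each point of $(0,\theta_*]$, $\Im S'<0$. On $(\theta_*,\infty)$, $S'>0$, except at $u_*$ when $x=x_*$; there $S'=S''=0<S'''$.
\item[(c)] On $B_2$, $\frac d{dr}h(re^{\pi i/3})=\Re(e^{\pi i/3}S')<0$.
\item[(d)] $\Re S'$ tends to $-\infty$ at both copies of the origin, and to $+\infty$ at $i\sqrt x$. For large $u\in\Omega_0$, $S=\log u+\OO(1)$ and $\Im S'<0$. For the other large $u\in\overline\cS$ outside $\overline\Omega_0$, $S=2\pi iu+\log u+\OO(1)$ and $S'=2\pi i+o(1)$.
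\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a), (b) and (d) are read off from \eqref{Sprime} and
\[
S'=\sum_j\log\frac u{u-\theta_j}+2\log u-\sum_\pm\log(u\pm i\sqrt x).
\]
For instance, $\Im S'(iy)=\frac\pi2-A(y)-\arg(iy-i\sqrt x)$. Near a point of $(0,\theta_*]$ we have $\Im S'\le-\arg(u-\theta_*)+\OO(\Im u)$. At infinity in $\Omega_0$, $S'=1/u+\cdots$ has real Laurent coefficients.

On $B_2$,
\[
S'=\sum_j\int_0^{\theta_j}\frac{dt}{u-t}-\int_0^x\frac{dt}{u^2+t}+2\pi i.
\]
Here $\Re\frac{e^{\pi i/3}}{u-t}$ is the integrand in \eqref{five}, and $\Re\frac u{u^2+t}>0$. Hence $\Re(e^{\pi i/3}S')<5c_0-\sqrt3\pi<0$.
\end{proof}

\begin{lemma}\label{lem:one}
For $x<x_*$, $S'$ has exactly one zero $u_x$ in $\cS$. It is simple, and $u_x\to u_*$ as $x\to x_*$. For $x=x_*$, $S'$ has no zeros in $\cS$.
\end{lemma}

\begin{proof}
Truncate $\cS$ by small circular arcs around the singular boundary points and by two large arcs. Follow the boundary in the positive direction, starting on the positive axis near $0$, where $\arg S'\in(-\pi,0)$. We use Lemma~\ref{lem:bdry} on each part.

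Until we reach the small arc around $i\sqrt x$, we have $S'\ne0$ and $\Im S'\le0$. On that arc $\Re S'>0$, and we leave it with $\arg S'\in(0,\pi/2)$. On the rest of the boundary $S'\notin[0,\infty)$, so $\arg S'$ stays in $(0,2\pi)$. The total increment is therefore $2\pi$.

For $x$ slightly less than $x_*$, the equation $Z(u)=x$ has a root in $\Omega_0$ near $u_*$. There $S'\in2\pi i\Z$ is small, so this root is $u_x$. The last claim now follows from Hurwitz's theorem.
\end{proof}

Next we solve $Z(u)=z$ for small $z=-\xi^2$ with $|\arg\xi|\le3\pi/4$. Put
\[
\rho_j=\frac\xi{\theta_j+\xi},\qquad\mu=-\frac12\prod_j\rho_j,\qquad\varphi(t)=t+(1-t)\log(1-t),
\]
\begin{align*}
F(t)&=2\varphi(t/2)-(p+2)\varphi(t)+\sum_j\varphi(\rho_jt)/\rho_j,\\
\psi_0(t)&=(1-t/2)^{-1/2}(1-t)^{\beta-1}\prod_j\Big(\frac{1-\rho_jt}{1-t}\Big)^{a_j-1/2}.
\end{align*}
We have $|\rho_j|\le\sqrt2$, so $F$, $\psi_0$ and $1/\psi_0$ are uniformly bounded for $|t|\le1/4$. Since $\theta_*\ge1/p$, also $|\mu|\le C|\xi|$. The substitution $u=-\xi(1-t)$ gives
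\begin{equation}\label{subst}
u-\theta_j=-(\theta_j+\xi)(1-\rho_jt),\qquad\frac{u^2+Z(u)}{u^2+z}=\frac{\mu e^{F'(t)}}t.
\end{equation}
By Rouch\'e's theorem, for small $\xi$ the equation $\tau=\mu e^{F'(\tau)}$ has a unique small solution $\tau=\mu(1+\OO(\mu))$. It is holomorphic in $\xi$, and $Z(-\xi(1-\tau))=z$.

\begin{proposition}\label{prop:U}
The function $U$ is holomorphic and univalent in $\C\setminus[0,x_*]$ and omits $[0,u_*]$. On $(0,x_*)$ we have $U_+(x)=u_x$ and $g_+(x)=S(u_x,x)$. Moreover, $g(z)=\int\log(z-t)\,d\lambda(t)$, where
\[
\lambda'(x)=\frac1{2\pi\sqrt x}\log\left|\frac{u_x+i\sqrt x}{u_x-i\sqrt x}\right|>0,\qquad0<x<x_*.
\]
For small $\xi$ with $\Re\xi>0$,
\begin{equation}\label{local}
\begin{aligned}
e^{g(-\xi^2)}&=-e^{-2}4^\xi\,e^{\xi(\tau+F(\tau)-\tau F'(\tau))}\prod_j(\theta_j+\xi)^{\theta_j}\rho_j^{-\xi},\\
H(-\xi^2)&=\frac{\xi^{1/2-\beta}\,\psi_0(\tau)}{\sqrt2\,(1-\tau F''(\tau))^{1/2}}\prod_j\rho_j^{1/2-a_j}.
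\end{aligned}
\end{equation}
The right-hand sides provide the continuation to $|\arg\xi|\le3\pi/4$.
\end{proposition}

\begin{proof}
Let $x\to0$, $\xi=-i\sqrt x$ and $u=i\sqrt x(1-\tau)$. Since $\sum\arg\rho_j=-A(\sqrt x)$, we can take $\arg(u-i\sqrt x)=\frac\pi2-A(\sqrt x)+o(1)$. This has a limit in $[-2\pi,0]$, so it defines a point of $\cS$. At that point $S'\in2\pi i\Z$ and $\Im S'=o(1)$. Hence it is $u_x$, and $u_x\to0$.

Since $Z(u_x)=x$, the projections of the $u_x$ form a Jordan arc from $0$ to $u_*$ in the upper half plane. Let $\mathcal D$ be the unbounded part of the half plane cut off by this arc. The function $Z$ is holomorphic on $\overline{\mathcal D}$, real on $\partial\mathcal D$, and equal to $u+\OO(1)$ at infinity. By the argument principle it maps $\mathcal D$ conformally onto the upper half plane. Reflection gives the claims about $U$.

Now $U^2+z=U^2\prod_jU/(U-\theta_j)\ne0$. So $g-\log z$ and $\log H$ are holomorphic in the simply connected domain $\overline\C\setminus[0,x_*]$; for the term with $\xi$, note that $\log\frac{U-\xi}{U+\xi}$ is odd in $\xi$. For $z>x_*$ we have $g=S-uS'=S$ at $u=U$, and this identity continues along the upper side of $(0,x_*)$. Hence
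\begin{equation}\label{gprime}
\frac d{d\xi}\,g(-\xi^2)=\log\frac{U-\xi}{U+\xi}.
\end{equation}

For small $\xi>0$ the root $-\xi(1-\tau)$ is negative, so it equals $U$. By \eqref{subst},
\[
\frac{U-\xi}{U+\xi}=\frac{\tau-2}\tau=\frac{4(1-\tau/2)^2}{(1-\tau)^{p+2}}\prod_j\frac{1-\rho_j\tau}{\rho_j},\qquad
Z'(U)=\xi(2-\tau)(1-\tau F''(\tau)).
\]
These identities give \eqref{local}, because $\theta_j+\xi=\xi/\rho_j$ and
\[
\tau+F(\tau)-\tau F'(\tau)=2\log(1-\tau/2)-(p+2)\log(1-\tau)+\sum_j\rho_j^{-1}\log(1-\rho_j\tau).
\]
They also show that $g'(z)=\OO(|z|^{-1/2}\log|1/z|)$ at the origin. The formula for $\lambda'$ now follows from \eqref{gprime} and the Sokhotski--Plemelj formula.
\end{proof}

\section{Steepest descent analysis}

\subsection{Global contour}

Fix $\vec\theta$ and $x\in(0,x_*]$. Put $u_{x_*}=u_*$, $h_0=h(u_x)$ and $\mathcal L=\{u\in\overline\cS:h(u)<h_0\}$.

\begin{lemma}\label{lem:contour}
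There is a polygonal path $\gamma$ that starts on $(0,\infty)$, then stays in $\cS$, and ends with an infinite part of the upper seam, such that $h<h_0$ on $\gamma\setminus\{u_x\}$. If $x<x_*$, it passes through $u_x$ from one descent sector to the other. If $x=x_*$, it starts at $u_*$ in the direction $\pi/3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bdry}(d), the distant points of $\mathcal L$ lie in $\overline\Omega_1\cup\overline\Omega_2$, and $h$ decreases when we move vertically upwards from them. So $\mathcal L$ has exactly one unbounded component, and it contains the distant part of the upper seam.

A bounded component contains a local minimum of $h$ on $\overline\cS$. This point is not in $\cS$, since $h$ is harmonic. By Lemma~\ref{lem:bdry} it is not on $(-\infty,0]$, $B_0$, $B_1$ or $B_2$; at $i\sqrt x$ one lowers $h$ by moving horizontally into $\Omega_1$. Hence every bounded component meets $(0,\infty)$.

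Consider a path of steepest ascent, $\dot u=\overline{S'(u)}$, going from $u_x$ into $\cS$. Along it $\Im S$ is constant and $h$ increases. By Lemma~\ref{lem:one} it leaves every compact subset of $\cS$. Its cluster set is connected, and $S$ is constant on the finite part of that set. As $S$ is not constant on any boundary arc, the path tends to infinity or to a single boundary point.

This point is not in $(0,\theta_*]$, because near such points $\Im u$ increases along the path, by Lemma~\ref{lem:bdry}(b). It is not in $(\theta_*,\infty)$ either: through a point of this interval with $h>h_0$, the only level curve of $\Im S$ is the real axis.

For $x<x_*$, the two ascent paths therefore form a cross-cut of $\cS$ on which $h\ge h_0$. It separates the two descent sectors at $u_x$, and all of $(0,\infty)$ lies on one side of it. The component of $\mathcal L$ containing the sector on the other side must be the unbounded one. The remaining sector then lies in a bounded component, which meets $(0,\infty)$. This gives $\gamma$.

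For $x=x_*$, the ascent path leaving $u_*$ in the direction $2\pi/3$ separates $(0,u_*)$ from the descent sector around the direction $\pi/3$. Also $h>h_0$ on $(u_*,\infty)$. So this sector lies in the unbounded component.
\end{proof}

\subsection{Reduction to the saddle points}\label{sec:red}

Let $z$ lie in a compact subset of $\{z\neq0:|\arg z|\le\pi/2\}$, and put $s=N\sqrt z$, $v=Nu$,
\[
\Phi(v,s)=\frac{\Gamma(v+b)\Gamma(v+c)}{\Gamma(1+v\pm is)},\qquad E=e^{2\pi i(v-is)},\qquad\chi=\frac1{(1-1/E)(1-Ee^{-4\pi s})}.
\]
The reflection formula gives $\Gamma(-v\pm is)\Gamma(1+v\pm is)=4\pi^2e^{-2\pi s}\chi$. By Stirling's formula, \eqref{MB} becomes
\begin{equation}\label{MB2}
\cT^{-1}q(s^2)=\Gamma(\beta)s^{2-2\beta}\big(1+\OO(1/N)\big)\frac1{2\pi i}\int_Lq(v)\Phi(v,s)\chi\,dv,
\end{equation}
where the prefactor does not depend on $q$. Define
\[
I_0(u,z)=\frac{R(Nu)\Phi(Nu,s)}{(Ne)^NN^{\beta-2}},\qquad I_1=\chi I_0,\qquad I_2=-EI_0.
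\]
The functions $I_0$ and $I_2$ are holomorphic for $u\notin(-\infty,0]$, and
\begin{equation}\label{Qint}
Q_{\vec n}(z)=\sqrt{2\pi N}\,z^{1-\beta}\big(1+\OO(1/N)\big)\frac1{2\pi i}\int_{L/N}I_1\,du.
\end{equation}

By compactness of the simplex, it suffices to prove (ii) and (iii) for $(\vec\theta,z)$ in a small neighborhood of a fixed pair $(\vec\theta^{\,0},x)$, with $0<x\le x_*(\vec\theta^{\,0})$. We take $\cS$, $h$, $h_0$ and $\gamma$ for this fixed pair. On bounded sets, $\Re S$ is as close to $h$ as we wish if the neighborhood is small.

Stirling's formula gives, locally uniformly on $\Omega_k$ and near its seams,
\begin{equation}\label{stirling}
I_k=e^{NS}m\,\big(1+\OO(1/N)\big),\qquad m=\frac{u^{\beta-1}}{(u^2+z)^{1/2}}\prod_j\Big(1-\frac{\theta_j}u\Big)^{a_j-1/2}.
\end{equation}
For $k=0$ we use $R(v)=\prod_j\Gamma(v+1-a_j)/\Gamma(v+1-a_j-n_j)$, and the formula also holds near $(\theta_*,\infty)$. For $k=1$ we apply Stirling's formula to $\Gamma(is-v)$ and note that $\chi\to1$ on the lower seam. For $k=2$ we note that continuation from $\Omega_0$ to $\Omega_2$ multiplies $e^{NS}m$ by $-E$.

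Comparing $\log|R|$ with the integrals $\int_0^{\theta_j}\log|u-t|\,dt$, we also get
\begin{equation}\label{crude}
|I_0|\le N^Ce^{N\Re S}
\end{equation}
for bounded $u\in\overline\Omega_0$ away from $i\sqrt x$, with $|Nu|\ge a/4$. If $Nu$ also keeps a fixed distance from the nodes, then $|I_0|\ge N^{-C}e^{N\Re S}$.

We may assume that $\gamma$ meets the seams finitely often before its final ray. Replace each of its pieces in $\Omega_0$ or $\Omega_2$ by the segment of the seam with the same ends. The first piece and its mirror image are replaced together by a segment $[-iy,iy]$, indented to the right of $0$ with radius $a/(4N)$. The new path, completed by symmetry, can serve as $L/N$.

On the new segments in the upper half plane,
\[
I_1-I_0=\OO(|I_0/E|)\ \text{ (lower seam)},\qquad I_1-I_2=\OO(|I_2E|)\ \text{ (upper seam)}.
\]
In both cases the exponential rate is $h(iy)-2\pi|y-\sqrt x|$. By Lemma~\ref{lem:bdry}(a), its derivative is $A+\pi>0$ on the lower seam and $A-4\pi<0$ on the upper one. So on each segment the rate is largest at an end lying on $\gamma$, where it is less than $h_0$. Thus we may replace $I_1$ by $I_0$ or $I_2$ on these segments, at a cost $\OO(e^{N(h_0-\varepsilon_0)})$ with $\varepsilon_0>0$. By Cauchy's theorem we then move the segments back to $\gamma$.

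Far up on the final ray, $|I_1(iy)|\le N^C(Cy)^{N+C}e^{-2\pi Ny}$, which is negligible. On the rest of $\gamma$, away from $u_x$, we use \eqref{stirling}, \eqref{crude} and Lemma~\ref{lem:contour}. The lower half plane is symmetric. We obtain
\begin{equation}\label{reduced}
\int_{L/N}I_1\,du=\int_{\gamma_{\rm loc}}e^{NS}m\,\big(1+\OO(1/N)\big)\,du+\OO(e^{N(h_0-\varepsilon_0)}),
\end{equation}
where $\gamma_{\rm loc}$ is a short fixed piece of $\gamma$ at $u_x$ together with its mirror image. The factor $1+\OO(1/N)$ can be taken holomorphic near this piece. Indeed, if $u_x$ lies on a seam, the two adjacent $I_k$ agree there up to an exponentially small relative error.

\subsection{The soft edge and the bulk}\label{sec:soft}

Let $x=x_*$. We use the theorem of Chester, Friedman and Ursell \cite{CFU}, see also \cite[Chapter VII]{Wong}. Since $S'=S''=0<S'''$ at $u_*$, there is a conformal coordinate $w(u)$, holomorphic in the parameters and with $w'(u_*)>0$ at $z=x_*$, in which
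\[
S=\kappa+w^3/3-fw.
\]
For small $f$, the integral along a short contour with directions $\pm\pi/3$ satisfies
\begin{multline*}
\frac1{2\pi i}\int\mathfrak m(w)e^{N(w^3/3-fw)}dw=N^{-1/3}\big(\mathfrak m_0+\OO(1/N)\big)\Ai(N^{2/3}f)\\
-N^{-2/3}\big(\mathfrak m_1+\OO(1/N)\big)\Ai'(N^{2/3}f),
\end{multline*}
uniformly for bounded holomorphic $\mathfrak m$, where $\mathfrak m(\pm f^{1/2})=\mathfrak m_0\pm f^{1/2}\mathfrak m_1$.

By \eqref{Sprime},
\begin{equation}\label{fprime}
f'(x_*)\,w'(u_*)=1/(u_*^2+x_*)>0.
\end{equation}
Take $\mathfrak m=z^{1-\beta}m\,du/dw$. For $z>x_*$ the point $u=U(z)$ corresponds to $w=f^{1/2}$. There $S=g$, $S''(du/dw)^2=2f^{1/2}$, and
\begin{equation}\label{Hsaddle}
z^{1-\beta}m/\sqrt{S''}=H.
\end{equation}
Hence $\mathfrak m(f^{1/2})=\sqrt2f^{1/4}H$. This proves \eqref{softdef}, and (iii) follows from \eqref{Qint} and \eqref{reduced}. The last term of \eqref{reduced} is absorbed because $f$ is small and $|\Ai(y)|+|\Ai'(y)|\ge C^{-1}e^{-C|y|^{3/2}}$.

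Now let $x<x_*$. The saddle points $U_\pm(z)$ are simple. By Laplace's method and the continuation of \eqref{Hsaddle}, formula (ii) holds near $x$ up to one overall sign. On the real axis
\begin{equation}\label{dominant}
\partial_y\Re(g_+-g_-)=2\pi\lambda'>0.
\end{equation}
So, slightly above the axis, this sign is the limit of $Q_{k\vec n}e^{-kNg}/H$ as $k\to\infty$. It is therefore the same in overlapping neighborhoods, and it equals $+1$ near $x_*$ by (iii). This proves (ii).

\subsection{A summation lemma}

As $z\to0$, the saddle point approaches the poles of the integrand. The next lemma replaces Laplace's method there. Its error term stays small however small $\mu$ is.

\begin{lemma}\label{lem:sum}
Let $F$ and $\psi$ be holomorphic for $|t|\le1/4$, with $|F|,|\psi|,1/|\psi|\le C_0$. There are $\epsilon,\mu_0,M_0>0$ such that for complex $\mu,\sigma$ with $|\mu|\le\mu_0$ and $|\sigma|\ge M_0$,
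\[
\sum_{0\le k\le\epsilon|\sigma|}\frac{(\sigma\mu)^k}{k!}e^{\sigma F(k/\sigma)}\psi(k/\sigma)
=\frac{\psi(\tau)\,e^{\sigma(\tau+F(\tau)-\tau F'(\tau))}}{(1-\tau F''(\tau))^{1/2}}\big(1+\OO(|\mu/\sigma|)\big),
\]
where $\tau$ is the small solution of $\tau=\mu e^{F'(\tau)}$. All constants depend only on $C_0$.
\end{lemma}

\begin{proof}
The relative error is holomorphic in $\mu$ and vanishes at $\mu=0$. By Schwarz's lemma it suffices to bound it by $\OO(1/\varsigma)$, where $\varsigma=|\sigma|$. Put $X=\sigma\tau$ and
\[
q(y)=\sum_jq_jy^j=\frac{\psi(\tau+y/\sigma)}{\psi(\tau)}\,e^{\sigma F(\tau+y/\sigma)-\sigma F(\tau)-yF'(\tau)}.
\]
We must show that
\begin{equation}\label{poisson}
e^{-X}\sum_{k\le\epsilon\varsigma}\frac{X^k}{k!}\,q(k-X)=(1-\tau F''(\tau))^{-1/2}+\OO(1/\varsigma).
\end{equation}

For $|y|\le\varsigma/8$ we have $|q(y)|\le Ce^{C|y|^2/\varsigma}$. Let $J=\lfloor\varsigma/64\rfloor$. Cauchy's estimates give
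\[
|q_j|\le Ce^{C\varsigma}(8/\varsigma)^j\quad(j\ge0),\qquad|q_j|\le C^{j+1}(j\varsigma)^{-j/2}\quad(1\le j\le J).
\]
Let $\hat q$ be the Taylor polynomial of $q$ of degree $J$. By the first bound we can fix $\epsilon$ so that $|q-\hat q|\le Ce^{-\varsigma}$ for $|y|\le2\epsilon\varsigma$. Suppose $|\tau|\le\epsilon$. For $k>\epsilon\varsigma$ we have
\[
|\hat q(k-X)|\le Ce^{C\varsigma}(1+16k/\varsigma)^J\le Ce^{Ck/\epsilon},\qquad|X|^k/k!\le(e|\tau|/\epsilon)^k.
\]
So for small $\mu_0$ the left side of \eqref{poisson} equals $\sum_{j\le J}q_j\nu_j+\OO(e^{-\varsigma/2})$, where
\[
\nu_j=e^{-X}\sum_{k\ge0}\frac{X^k}{k!}(k-X)^j,\qquad\sum_j\nu_j\frac{\zeta^j}{j!}=e^{X(e^\zeta-1-\zeta)}.
\]

Given $B>0$, Cauchy's estimate on $|\zeta|=B\sqrt{j/\varsigma}$ yields $|\nu_j|\le(e/B)^j(j\varsigma)^{j/2}$ for $1\le j\le J$, provided $|\tau|B^2e^B\le1$. Choosing $B$ large and then $\mu_0$ small, we get $|q_j\nu_j|\le C2^{-j}$.

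With $F,\psi,\tau$ fixed, $q_j\nu_j$ is holomorphic in $\sigma$, and this bound holds for all $|\sigma|\ge64j$. Hence $q_j\nu_j$ differs from its limit at $\sigma=\infty$ by $\OO(j2^{-j}/\varsigma)$. To find the limit, replace $y$ by $\sqrt\sigma\,y$ and $\zeta$ by $\zeta/\sqrt\sigma$. The two generating functions tend to $e^{F''(\tau)y^2/2}$ and $e^{\tau\zeta^2/2}$. So the limit is $0$ for odd $j$, and $\binom{2l}l(\tau F''(\tau)/4)^l$ for $j=2l$. Summing over $j$ proves \eqref{poisson}.
\end{proof}

\subsection{The origin (hard edge)}

Call $\sigma\ne0$ \emph{regular} if its distance from the non-zero multiples of $\frac12$ is at least $\frac18$. Let $\sigma=N\xi$ be regular, with $\Re\sigma\ge0$ and $|\xi|\le\delta$. We shall choose first a small $\eta>0$, and then $\delta\le\eta/2$.

Take $V\in[\eta N,\eta N+1]$ at distance at least $\frac14$ from $\pm\Re\sigma+\Z$. Let $L'$ consist of the segment $\Re v=V$, $|v|\le2V$, and the rays $\arg v=\pm\pi/3$, $|v|\ge2V$. Moving $L$ to $L'$ in \eqref{MB}, we get
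\begin{equation}\label{residues}
\frac{(-1)^NP_{\vec n}(-\sigma^2)}{\Gamma(N+\beta)}=\sum_{0\le k<V+\Re\sigma}T_k(\sigma)+\sum_{0\le k<V-\Re\sigma}T_k(-\sigma)+\mathcal R,
\end{equation}
where $\mathcal R$ is the contribution of $L'$ and
\[
T_k(\sigma)=G(\sigma)\frac{(b-\sigma)_k(c-\sigma)_k}{k!\,(1-2\sigma)_k}\,\Pi(\sigma-k).
\]

\emph{A bound for $\Pi$.} Let $1\le r\le N$, $|y|\le r$, $|y'|\le r$, $\Re y\le\Re y'$ and $|\arg y'|\le3\pi/4$. Then
\begin{equation}\label{Pi}
|\Pi(y)|\le C^r(r/N)^{\Re(y'-y)}\,|\Pi(y')|.
\end{equation}
To see this, consider the factor $|(\alpha+y)/(\alpha+y')|$ of the node $\alpha=a_j+l$. For $l<2r$ it is at most $Cr/(l+1)$, and these factors contribute at most $e^{Cr}$. For $l\ge2r$ its logarithm is $\Re(y-y')/\alpha+\OO(r^2/l^2)$. The sum of $1/\alpha$ over these nodes is at least $\log(N/r)-C$, since some $n_j\ge N/p$.

\emph{The remainder.} On the segment of $L'$, \eqref{Pi} gives $|\Pi(-v)|\le(CV/N)^V|\Pi(\sigma)|$. On the rays, comparison with the integral in \eqref{five} gives
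\[
\frac d{dr}\log|\Pi(-re^{\pm\pi i/3})|=\sum_\alpha\frac{r-\alpha/2}{r^2-r\alpha+\alpha^2}\le5c_0+\OO(1/r).
\]
By the reflection and Stirling formulas, the gamma factors in \eqref{MB}, divided by $G(\sigma)$, are $\OO(|v|^Ce^{C|\sigma|-2\pi|\Im v|})$ on $L'$. On the rays $2\pi|\Im v|=\sqrt3\pi r$, and $5c_0<\sqrt3\pi$. Hence for small $\eta$ and large $N$,
\[
|\mathcal R|\le(CV/N)^V|T_0(\sigma)|\le N^{-1}e^{-|\sigma|}|T_0(\sigma)|.
\]

\emph{The tails.} Let $r=|\sigma|+k+1$. For regular $\sigma$ we have $|(1\mp2\sigma)_k|\ge(r/C)^k$. This is clear if $k\le|\sigma|$, and otherwise the product is at least $2^{-k-1}(k-1)!$. Also $r^k/k!\le e^r$, and $|G(-\sigma)/G(\sigma)|\le C^r$ by Stirling's formula. So \eqref{Pi} gives
\begin{equation}\label{terms}
|T_k(\sigma)|\le C^r(r/N)^k|T_0(\sigma)|,\qquad|T_k(-\sigma)|\le C^r(r/N)^{k+2\Re\sigma}|T_0(\sigma)|.
\end{equation}
The first bound holds in the whole sector $|\arg\sigma|\le3\pi/4$.

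For $k>\epsilon|\sigma|$, with $\epsilon$ from Lemma~\ref{lem:sum}, we have $r\le Ck$. The first bound is then at most $e^{-|\sigma|}(Ck/N)^k|T_0(\sigma)|$. For $|\arg\sigma|\le\pi/4$, $|\sigma|\ge1$ and all $k\ge0$, the second bound has the same form with $k+2\Re\sigma$ in place of $k$. If $\eta$ is small, then $(Ck/N)^k\le Ck2^{1-k}/N$ for real $k\in[1,3V]$. So both groups of terms add up to $\OO(N^{-1}e^{-|\sigma|}|T_0(\sigma)|)$.

\emph{Proof of (iv).} Let $|\sigma|$ be large and $|\arg\sigma|\le3\pi/4$. For $y\in\{\sigma,2\sigma,n_j+\sigma\}$, fixed $\alpha$ and $k=\sigma t$ with $|t|\le1/4$, Stirling's formula and Schwarz's lemma give
\[
\frac{\Gamma(y+\alpha-k)}{\Gamma(y+\alpha)}=y^{-k}e^{y\varphi(k/y)}(1-k/y)^{\alpha-1/2}\big(1+\OO(|t/\sigma|)\big).
\]
Since $(\alpha-y)_k=(-1)^k\Gamma(y+1-\alpha)/\Gamma(y+1-\alpha-k)$, it follows that
\[
\frac{T_k(\sigma)}{T_0(\sigma)}=\frac{(\sigma\mu)^k}{k!}e^{\sigma F(k/\sigma)}\psi(k/\sigma),\qquad\psi(t)=\psi_0(t)\big(1+\OO(|t/\sigma|)\big),
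\]
with $\psi$ holomorphic and $\mu,F,\psi_0$ as in Section~\ref{sec:saddle}. We apply Lemma~\ref{lem:sum}. Both $|\mu/\sigma|$ and $|\tau/\sigma|$ are $\OO(1/N)$. For small $\delta$ the main term of the lemma has modulus at least $e^{-|\sigma|}$, so it absorbs the tails and $\mathcal R$. By the definition of $D$,
\[
T_0(\sigma)=D(\sigma)\,\frac{4^\sigma\sigma^{1/2-\beta}}{2\sqrt\pi\,e^N}\prod_j(n_j+\sigma)^{n_j}\rho_j^{1/2-a_j-\sigma}.
\]
Comparing with \eqref{local}, we see that the first sum in \eqref{residues} contributes $\mathcal A(\xi)(1+\OO(1/N))$ to $Q_{\vec n}(-\xi^2)$.

If $|\arg\xi|\ge\pi/4$, the same argument applies to the second sum. Otherwise that sum is negligible, as shown above. This proves (iv) for regular $\sigma$. In the excluded disks we apply the maximum principle to $Q_{\vec n}/\mathcal A-1$.

\emph{Proof of (v).} For $|\sigma|\le M+2$ and $k\ge1$, both bounds in \eqref{terms} are at most $C_M(Ck/N)^k|T_0(\sigma)|$, with $C$ independent of $M$. Hence the left side of \eqref{residues} equals
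\[
T_0(\sigma)+T_0(-\sigma)+\OO\big(|\Pi(\sigma)|/(N|\sigma|)\big).
\]
By \eqref{Pi}, the residues mentioned in (v) are $\OO(1/N)$. So (v) holds for regular $\sigma$ with $|\sigma|\ge1/\log N$. Once the principal parts are removed, it extends to the excluded disks by the maximum principle.

Finally, the error term in the last display is even and holomorphic for $|\sigma|\le1/\log N$, where $|\Pi(\sigma)|\asymp\Pi(0)$. By the maximum principle it is $\OO(\Pi(0)N^{-1}\log N)$ there.

\section{Asymptotics}

\subsection{End of the proof of Theorem~\ref{thm:main}}

It remains to prove (i). Consider the curve $\dist(z,[0,x_*])=\varepsilon$ for small fixed $\varepsilon$. It is covered by the regions of (ii)--(iv), and we claim that $Q_{\vec n}=e^{Ng}H(1+\OO(1/N))$ on it.

In (ii) one term is exponentially smaller than the other, by \eqref{dominant}. In (iii) we use the asymptotics of $\Ai$ away from the negative axis. In (iv) we have $D=1+\OO(1/N)$, and $\Re\xi$ is bounded below. The derivative \eqref{gprime} equals $\log\frac{\tau-2}\tau$, whose real part is at least $1$. Integrating it from $-\bar\xi$ to $\xi$ shows that $\mathcal A(-\xi)/\mathcal A(\xi)=\OO(e^{-2N\Re\xi})$ whenever the second term is present. This proves the claim.

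The function $z(Q_{\vec n}e^{-Ng}/H-1)$ is holomorphic outside the curve, including at infinity. The maximum principle gives (i). \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

By \eqref{basis}, the sum of the zeros of $P_{\vec n}$ is
\[
(N+\beta-1)\Big(\sum_\alpha\alpha+Nb+\binom N2\Big)-\sum_{k<N}(b+k)^2.
\]
For \eqref{pollaczek} and $n_1=n_2$ the nodes are $\frac12,1,\dots,\frac N2$, so
\[
Q_{\vec n}(z)=z^N-\Big(\frac{5N}{12}-\frac18-\frac1{24N}\Big)z^{N-1}+\cdots.
\]
The corresponding coefficient of $e^{Ng}H$ is affine in $N$. This proves the first claim.

Now take $p\ge6$ and the stated parameters. For each $N$ let $\vec n$ be the multi-index whose nodes are $(k+\frac14)/p$, $0\le k<N$. Then $R(v)=p^{-N}N!\binom{pv-1/4}N$. With $y=1-(1-t)^{-p}$,
\[
\sum_N\binom{pv-1/4}N(-t)^N=(1-t)^{-p-1/4}\sum_k\frac{(v+1)_k}{k!}\,y^k.
\]
Apply $\cT^{-1}$ coefficientwise, using \eqref{basis}, and evaluate at $0$. We get
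\begin{equation}\label{GF}
\sum_N\frac{(-pt)^NP_{\vec n}(0)}{N!\,(3/2)_N}=\frac{{}_2F_1(1,1;\frac32;y)}{(1-t)^{p+1/4}}
=\frac{(1-t)^{-p-1/4}\,\vartheta}{\sin\vartheta\cos\vartheta},\qquad\cos\vartheta=(1-t)^{-p/2}.
\end{equation}
Let $t_0=1-e^{2\pi i/p}$, so that $|t_0|=2\sin(\pi/p)\le1$. Along the segment from $0$ to $t_0$, $\cos\vartheta$ avoids $(-\infty,0]$ and tends to $-1$. So the right side of \eqref{GF} continues analytically along this segment and grows like $|t-t_0|^{-1/2}$.

If (v) held at $\sigma=0$, then $P_{\vec n}(0)=\OO(\Gamma(N+\beta)\Pi(0)\log N)$, with $\Pi(0)=p^{-N}(\frac14)_N$. The coefficients in \eqref{GF} would be $\OO(N^{-3/4}\log N)$, and the sum would be $\OO((1-|t|)^{-1/3})$ in the unit disk. This is a contradiction.

Let $p\ge7$. The radius of convergence of \eqref{GF} is at most $|t_0|<1$, which means that
\[
\limsup|Q_{\vec n}(0)|^{1/N}>e^{-2}/p.
\]
If (i) held, all zeros would eventually satisfy $\Re z>-\varepsilon$, and then $|Q_{\vec n}(0)|\le|Q_{\vec n}(-2\varepsilon)|$. The computation of \eqref{local} for $\xi>0$ is valid for every $p$. It gives $|e^{g(-2\varepsilon)}|\to e^{-2}/p$ as $N\to\infty$ and then $\varepsilon\to0$, again a contradiction.

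Finally, the right side of \eqref{GF} is analytic along $[0,1)$. By Pringsheim's theorem, infinitely many coefficients are negative. For these $N$ we have $(-1)^NP_{\vec n}(0)<0$, so $P_{\vec n}$ has a negative zero. \qed

\subsection{Proof of Theorem~\ref{thm:kernel}}

We use the standard method of crossing contours in a double integral, as in \cite{LWZ}. Let $\Sigma'$ be a positively oriented contour in the right half plane around the nodes. Hermite's interpolation formula reads
\begin{equation}\label{hermite}
\ell(v)=\mathbf 1_{\{v\text{ inside }\Sigma'\}}\Psi_t(v)+\frac{R(v)}{2\pi i}\oint_{\Sigma'}\frac{\Psi_t(v')\,dv'}{R(v')(v-v')}.
\end{equation}
Note that $1/\Psi_t(v)=(v^2+t^2)\Phi(v,t)$, and that $\Gamma(\beta)\omega(t)=t^{2\beta-2}(1+\OO(1/t))$ as $t\to\infty$.

\emph{The contours.} Take the objects of Lemma~\ref{lem:contour} for a point $x_0\in(0,x_*]$, and write $u_0=u_{x_0}$. Since $p\le2$, we have $A<\pi$, so $h$ decreases upwards along both seams. Hence all points of $\mathcal L$ on the imaginary side of $\Omega_0$ lie in the unbounded component. It follows that for $x_0<x_*$ the part of $\gamma$ up to $u_0$ lies in $\Omega_0$, apart from its initial point.

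Follow $\gamma$ until it first meets the lower seam, at $iy_1$, and let $\gamma_0$ be this arc together with its mirror image. Above $iy_1$ we may take $\gamma$ to be the imaginary axis, with a small detour to the left of $i\sqrt{x_0}$.

The ascent path on the bounded side of $\gamma_0$ reaches $[0,iy_1)$; continue it down to $0$. If $x_0<x_*$, the other ascent path goes to infinity in $\Omega_0$, or it reaches $B_0$ and we continue it upwards. In both cases we return to the real axis along a large circle. Adding the mirror image, we get a closed contour $\Sigma$ around $(0,\theta_*]$ on which $h>h_0$ except at $u_0,\bar u_0$. We make $\Sigma$ polygonal and push it off the imaginary axis, except for a vertex at $0$. We cut off this vertex along $\Re u=a/(2N)$ and take $\Sigma'=N\Sigma$.

For nearby $(\vec\theta,x_0)$ we use the same contours, with their short pieces at $u_0,\bar u_0$ translated to the new saddle points. Uniformity then follows by compactness.

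\emph{Proof of (i) and (ii).} Let $x,y\to x_0$, $s=N\sqrt x$, $t=N\sqrt y$, and put $q=\ell$ in \eqref{MB2}. On $L$ we have $\Re v\le a/4$. So \eqref{hermite} and the lower bound after \eqref{crude} give $|\ell\Phi|\le|I_0|e^{-Nh_0+o(N)}$ there. The estimates of Section~\ref{sec:red} therefore allow us to replace $\chi$ by $1$ and $L/N$ by $\gamma_0$. Up to an exponentially small error,
\[
N^2K_{\vec n}(N^2x,N^2y)=N(y/x)^{\beta-1}\big(1+\OO(1/N)\big)(J_1+J_2),
\]
\[
J_1=\frac1{2\pi i}\int_{\bar u_0}^{u_0}\frac{\Phi(Nu,s)}{\Phi(Nu,t)}\frac{du}{u^2+y},\qquad
J_2=\frac1{(2\pi i)^2}\int_{\gamma_0}\oint_\Sigma\frac{I_0(u,x)}{I_0(u',y)}\frac{du'\,du}{(u'^2+y)(u-u')}.
\]

In case (i), $J_2=\OO(N^{-1/2})$ by \eqref{stirling}, since the contours cross transversally at simple saddle points. In $J_1$ the quotient is $e^{N(x-y)\zeta}(1+\OO(1/N))$, where $\zeta=\partial_zS(u,x_0)$. By \eqref{Sprime}, $d\zeta=-du/(u^2+x_0)$. At $u_0$ and $\bar u_0$, $\zeta$ takes the values $g_\pm'(x_0)=\kappa'(x_0)\mp\pi i\lambda'(x_0)$. Thus
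\[
J_1=e^{N(x-y)\kappa'(x_0)}\,\frac{\sin(\pi N\lambda'(x_0)(x-y))}{\pi N(x-y)}+\OO(1/N),
\]
which proves (i).

In case (ii), $J_1=0$. Put $u=u_*+\zeta/(N^{1/3}w'(u_*))$, and likewise for $u'$. By Section~\ref{sec:soft}, $NS(u,x)=N\kappa(x)+\zeta^3/3-X\zeta+o(1)$ for bounded $\zeta$, and the cubic term dominates on the local parts of the contours. By dominated convergence and \eqref{fprime}, $\mathcal K/d$ tends to
\[
\frac1{(2\pi i)^2}\int_{\infty e^{-\pi i/3}}^{\infty e^{\pi i/3}}\int_{\infty e^{-2\pi i/3}}^{\infty e^{2\pi i/3}}\frac{e^{\zeta^3/3-X\zeta}}{e^{\zeta'^3/3-Y\zeta'}}\,\frac{d\zeta'\,d\zeta}{\zeta-\zeta'},
\]
which is the Airy kernel.

\emph{Proof of (iii).} Put $\sigma'=it$ and $J(\sigma,\sigma')=\cT^{-1}\ell(-\sigma^2)/\Gamma(\beta)$. This function is holomorphic for $|\sigma'|<a$, and
\begin{equation}\label{KJ}
2t\,K_{\vec n}(-\sigma^2,t^2)=\frac{J(\sigma,\sigma')}{2\pi G(\sigma')G(-\sigma')}.
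\end{equation}
Let $r=a/4$, $|\sigma|=r/4$ and $|\sigma'|=r/2$. In \eqref{hermite}, expand $\Sigma'$ to the boundary of the half plane $\Re v'>-r$, where $\Psi_t(v')=\OO(|v'|^{-\beta})$ at infinity. The residue of $\Psi_t$ at $\pm\sigma'$ is $G(\pm\sigma')$, so for $\Re v>-r$
\[
\ell(v)=\Psi_t(v)-\sum_\pm\frac{G(\pm\sigma')\Pi(-v)}{\Pi(\mp\sigma')(v\mp\sigma')}-\frac{\Pi(-v)}{2\pi i}\int_{-r-i\infty}^{-r+i\infty}\frac{\Psi_t(v')\,dv'}{\Pi(-v')(v-v')}.
\]
We have $\Pi(\Re y)\le|\Pi(y)|\le\Pi(|y|)$ for $\Re y\ge-r$, and $\Pi$ increases on $[-r,\infty)$. For real $y$ the product formula for $\Gamma$ gives
\[
\frac{|\Pi(-r+iy)|}{\Pi(-r)}\le\prod_j\frac{\Gamma(a_j-r)}{|\Gamma(a_j-r+iy)|}\le C(1+|y|)e^{\pi|y|}.
\]
Hence $\ell(v)=\OO((1+|v|)e^{\pi|\Im v|})$ on $\Re v=r$.

Move $L$ to this line in \eqref{MB}. The integral is $\OO(1)$, and the residues give $\sum_\pm G(\pm\sigma)\ell(\mp\sigma)$. Therefore
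\[
J(\sigma,\sigma')=\sum_{\sigma_1=\pm\sigma}\ \sum_{\sigma_2=\pm\sigma'}\frac{G(\sigma_1)G(\sigma_2)}{\sigma_1+\sigma_2}\,\frac{\Pi(\sigma_1)}{\Pi(-\sigma_2)}+\OO(1).
\]
The poles of the double sum at $\sigma=\pm\sigma'$, $\sigma=0$ and $\sigma'=0$ cancel. By the maximum principle the estimate holds for all $|\sigma|\le r/4$, $|\sigma'|\le r/2$.

Now put $\sigma=iX/\Lambda$ and $\sigma'=iY/\Lambda$. Then
\[
\Pi(\sigma)=\Pi(0)e^{iX}\big(1+\OO(\Lambda^{-2})\big),\qquad G(\sigma)=G_0\,\sigma^{-\iota}\big(1+\OO(1/\Lambda)\big),
\]
with $G_0\ne0$, and likewise for $\sigma'$. Substituting in \eqref{KJ} gives (iii) for complex $X,Y$ on any torus $|Y|=2|X|=\mathrm{const}$. By the maximum principle it holds inside the torus as well. \qed

\end{document}
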